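\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cp}{\gamma^{\ulcorner}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The corner path need not be the most likely geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been conjectured that, in last passage percolation with i.i.d.\ weights, no path is more likely to be a geodesic than one running along the edges of the box. We disprove this. In the plane we construct a single bounded weight distribution for which rounding off the corner multiplies the probability by as large a constant as we please, in every sufficiently large box. If the distribution may depend on the size $n$ of the box, the conjecture fails in every dimension for every $n\ge3$. In the plane it then fails for continuous weights too, by any power of $n$. In the positive direction, we lower the number of corners known to make a path less likely than the corner path from $\epsilon n$ to $n^{3/4+o(1)}$, with a smaller exponent in higher dimensions.
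\end{abstract}

\section{Introduction}
Attach i.i.d.\ weights $\omega_x$ to the vertices of $\ZZ^d$, $d\ge2$. A directed path takes steps in $\{e_1,\dots,e_d\}$, and its passage time is $L(\gamma)=\sum_{x\in\gamma}\omega_x$. With $\1=(1,\dots,1)$, let $\Gamma_n$ consist of the directed paths from $0$ to $n\1$, and put $L_n=\max_{\gamma\in\Gamma_n}L(\gamma)$. A path attaining this maximum is a \emph{geodesic}. Our subject is the probability
\[
P_n(\gamma)=\PP(\gamma\text{ is a geodesic}),\qquad \gamma\in\Gamma_n .
\]

Alberts and Cator \cite{AC} asked which path maximises $P_n$. They argued heuristically for the \emph{corner paths}, which use up the coordinate directions one after another and so share weights with few competitors. All corner paths have the same probability. We write $\cp$ for the one that uses $e_d$ first and $e_1$ last; in the plane it goes from $(0,0)$ through $(0,n)$ to $(n,n)$.

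The exponential rate of decay of $P_n(\cp)$ in the plane was found by Alberts, Basu, Groathouse and Shen \cite{ABGS}. The strongest evidence for the conjecture is due to McKeown and Nakajima \cite{MN}. For a wide class of weights, they prove that a path with more than $\epsilon n$ corners is exponentially less likely than $\cp$. For planar exponential weights, they show that $P_n(\cp)$ is maximal up to a factor $e^{o(\sqrt n)}$. For planar Bernoulli weights with a very small parameter, they show that $P_n$ is monotone for a partial order whose maximal elements are the corner paths, and they conjecture that this monotonicity holds for all weights.

We show that both conjectures are false. The reason is an interaction between two kinds of vertices.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Closed} vertices have a very negative weight. If their density is just low enough for oriented percolation to survive, a path avoiding them can usually travel only in a narrow cone about the diagonal.
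\item \emph{Dots} are rare vertices with a small positive weight. A dot threatens a given path only if some detour can collect it without meeting a closed vertex.
\end{enumerate}
Every dot inside a right-angled corner lies on a diagonal shortcut, so a corner is exposed to a whole triangle of dots. A diagonal stretch of path is exposed only to a thin strip, and under these weights its many small corners cost almost nothing. The main work is to show that this local advantage survives the conditioning on an exponentially rare global event.

We also prove that the conjecture cannot fail too badly, by making the first theorem of \cite{MN} quantitative.

\section{Results}
\subsection*{Notation and preliminaries}
We write $|z|$ for the $\ell^1$ norm. A \emph{corner} of $\gamma$ is a vertex at which it changes direction, and $D(\gamma)$ is the set of corners. Let $L^\circ(u,v)$ be the largest total weight of the interior vertices of a directed path from $u$ to $v$.

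An \emph{excursion} from $\gamma$ is a directed path with both endpoints on $\gamma$ and a non-empty interior disjoint from $\gamma$. Its \emph{weight} is the sum over its interior. The path $\gamma$ is a geodesic if and only if no excursion outweighs the interior of the piece of $\gamma$ with the same endpoints.

Let $\mu=\lim L_n/(dn)$ be the time constant, let $\Lambda(t)=\log\EE e^{t\omega_0}$, and let $I$ be the Legendre transform of $\Lambda$.

\begin{assumption}\label{ass}
The function $\Lambda$ is finite on $(-\infty,t_0)$ for some $t_0>0$, and $\mu<\sup_{t\ge0}\Lambda'(t)$.
\end{assumption}

This is implied by the two assumptions of \cite{MN}. Under it the weights are non-constant and there is $\theta\ge0$ with $\Lambda'(\theta)=\mu$, so that $I(\mu)=\theta\mu-\Lambda(\theta)$. We denote by $\QQ_\gamma$ the product measure in which the weights on $\gamma$ are tilted by $e^{\theta\omega-\Lambda(\theta)}$ and the others are unchanged.

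Our examples use negative weights. Adding a constant makes them positive and does not affect geodesics.

\subsubsection*{A rounded corner beats the corner path}
In the plane, let $\tg=\tg_{n,k}$ go straight up to $(0,n-k)$, then alternately up and right to $(k,n)$, and then straight on to $(n,n)$.

\begin{theorem}\label{thm:fixed}
Let $d=2$ and $A>1$. There are an integer $k$ and a weight distribution, supported on three points and satisfying Assumption~\ref{ass}, such that for all large $n$,
\[
P_n(\tg_{n,k})\ge A\,P_n(\cp).
\]
\end{theorem}

This distribution is bounded and does not depend on $n$, and it meets the hypotheses of \cite[Theorem 1]{MN}. The conjecture therefore fails even asymptotically within the class considered there.

\subsubsection*{Continuous weights}
Ties between geodesics are not the cause of the failure. Let $\sigma_{n,m}$ be the staircase that visits the points $\lfloor in/m\rfloor\1$, $0\le i\le m$, and joins consecutive ones by a vertical and then a horizontal segment.

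\begin{theorem}\label{thm:cont}
Let $d=2$. There is an integer $m$ with the following property. For every $A>0$ and all large $n$, there is a weight distribution with a bounded density on $[0,1]$ for which
\[
P_n(\sigma_{n,m})\ge n^A P_n(\cp).
\]
\end{theorem}

\subsubsection*{The corner path can lose to almost every path}
For $\gamma\in\Gamma_n$, let $s(\gamma)$ and $s'(\gamma)$ be the lengths of its first and last straight segments.

\begin{theorem}\label{thm:small}
Let $d\ge2$ and $n\ge3$. Let the weights equal $-2$ with probability $\epsilon^2$, equal $1$ with probability $\epsilon^3$, and equal $0$ otherwise. As $\epsilon\to0$,
\[
P_n(\gamma)-P_n(\cp)=\left[\binom{n-s(\gamma)}2+\binom{n-s'(\gamma)}2\right]\epsilon^5+O(\epsilon^6).
\]
In particular, if $d=2$ and $\epsilon$ is small, all but four paths are strictly more likely than $\cp$.
\end{theorem}

The monotonicity conjectured in \cite{MN} would make $\cp$ modal, so each of these theorems refutes it.

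\subsubsection*{How many corners a modal path can have}
Put $\beta=(2d-1)/(3d-2)$. This equals $3/4$ in the plane and decreases with $d$.

\begin{theorem}\label{thm:corners}
Under Assumption~\ref{ass}, there are $c,C>0$ such that for all large $n$ and all $\gamma\in\Gamma_n$,
\[
\frac{P_n(\gamma)}{P_n(\cp)}\le\exp\bigl(-c|D(\gamma)|+Cn^\beta\log^2n\bigr).
\]
Consequently at most $\exp(Cn^\beta\log^3n)$ paths are at least as likely as $\cp$.
\end{theorem}

In \cite[Theorem 1 and Corollary 1]{MN} the corresponding bounds are $\epsilon n$ corners and $e^{\epsilon n}$ paths. For exponential weights in the plane, that paper reaches $n^{1/2+\epsilon}$ corners using integrability. Theorem~\ref{thm:corners} comes from the following estimates, which also enter the proof of Theorem~\ref{thm:fixed}. They are proved independently in Section~\ref{sec:corners}.

\begin{proposition}\label{prop:tilt}
Under Assumption~\ref{ass}, for all large $n$, all $\gamma\in\Gamma_n$ and all events $H$,
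\begin{align}
P_n(\cp)&\ge\exp\bigl(-dnI(\mu)-C\sqrt n\log^2n\bigr),\label{eq:lower}\\
\PP(\gamma\text{ is a geodesic},\,H)&\le\exp\bigl(-dnI(\mu)+Cn^\beta\log^2n\bigr)\,\QQ_\gamma(H)^{1/2}.\label{eq:upper}
\end{align}
\end{proposition}

\begin{remark}
The distributions in Theorems~\ref{thm:cont} and~\ref{thm:small} depend on $n$. We do not decide whether $\cp$ is modal for exponential weights, nor whether one continuous distribution can be a counterexample for all large $n$. We do not claim that $\beta$ is optimal.
\end{remark}

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}
In this section and the next, $d=2$ and
\begin{equation}\label{eq:law}
\PP(\omega_x=-M)=1-p,\qquad \PP(\omega_x=0)=p-r,\qquad \PP(\omega_x=1)=r .
\end{equation}
A vertex is \emph{closed} if its weight is $-M$ and \emph{open} otherwise. It is a \emph{dot} if its weight is $1$. We take $p\in(p_c,1)$, where $p_c\ge1/2$ is the threshold for oriented site percolation. Constants $C,c$ are absolute, while $C_p,c_p$ may depend on $p$.

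\subsubsection*{Oriented percolation}
Put $X(z)=z_1-z_2$. Call a path \emph{open} if its interior vertices are open, and write $u\to v$ if there is an open directed path from $u$ to $v$.

A vertex \emph{survives $R$ steps} if it starts a directed path of $R$ steps whose later vertices are all open. This has probability $\zeta_R$, and $\zeta_R\downarrow\zeta>0$. The vertex \emph{survives} if this holds for every $R$. It is \emph{$R$-live} if it survives $R$ steps both forwards and backwards, and \emph{live} if it is $R$-live for every $R$.

We use the following classical facts. The edge speed $\alpha=\alpha(p)$ is positive and tends to $0$ as $p\downarrow p_c$. Moreover, each of the following events has probability at most $C_pe^{-c_pT}$.
\begin{enumerate}[label=(P\arabic*)]
\item $0\to z$ for some $z$ with $|z|=T$ and $|X(z)|\ge2\alpha T$.
\item The origin survives, but there is no $z$ with $|z|=T$, $X(z)\ge\alpha T/2$ and $0\to z$.
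\item The origin survives $T$ steps but does not survive.
\item None of $T$ given consecutive vertices on an antidiagonal survives.
\end{enumerate}
See \cite{D}, and \cite{DS,HS} for treatments that cover site percolation. The mirror images and time reversals of these statements hold by symmetry.

We need two consequences. Summing (P1) over $T\ge2\alpha m$ gives
\begin{equation}\label{eq:cone}
\PP\bigl(0\to z\text{ for some $z$ with }|z|\le m,\ |X(z)|\ge2\alpha m\bigr)\le C_pe^{-c_pm}.
\end{equation}
Next, if $u\le v$ and $|X(v-u)|\le\alpha|v-u|/2$, then
\begin{equation}\label{eq:connect}
\PP(u\text{ and }v\text{ are live},\ u\not\to v)\le C_pe^{-c_p|v-u|}.
\end{equation}
Indeed, outside an event of this probability, (P2) provides open paths from $u$ to the antidiagonal through $v$ that end on either side of $v$. By planarity, the backward open path from $v$ meets one of them.

\subsubsection*{Coordinates and parameters}
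The \emph{level} and \emph{depth} of a vertex are
\[
t(z)=z_1+z_2-n,\qquad h(z)=n+X(z).
\]
The path $\cp$ has depth $|t|$ at level $t$. So does $\tg$ when $|t|\ge k$, while for $|t|<k$ it has depth $k-1$ or $k$. The \emph{reach} of an excursion is the larger of the absolute values of the levels of its endpoints.

We choose $p$ close to $p_c$, and $R=R(p)$ with $\zeta_R\le(1+\alpha)\zeta$. We then take $r$ small, then $M$ large, and finally $n$ large. For the rest of this section, $o(1)$ is a quantity that these successive choices make arbitrarily small. Set
\[
\rho=\zeta\sqrt r,\quad \lambda=10\alpha^{1/2}\rho,\quad \delta=\alpha^{1/4}\rho,\quad k=\lceil\alpha^{-1/3}/\rho\rceil,\quad k'=\lceil\alpha^{-1/8}/\rho\rceil .
\]
Thus $\rho^2$ is the density of live dots. The quantities
\[
\lambda/\delta,\qquad \alpha\rho^2k^2,\qquad \delta k',\qquad k'/k
\]
are all $o(1)$, whereas $\delta k\ge\alpha^{-1/12}$ and $\rho k'\ge\alpha^{-1/8}$. Both $k$ and $k'$ diverge as $r\to0$. We assume that $M>4k$ and $e^{-M}\le\zeta^2$.

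\subsubsection*{Estimates on the environment}
For non-zero $z\in\ZZ_{\ge0}^2$, let $G(z)=\EE e^{L^\circ(0,z)}$. Let $g(z)$ be the same expectation for the weights $\omega\wedge0$, and put
\[
\kappa(z)=er\,g(z)e^{-\lambda|z|}.
\]

\begin{lemma}\label{lem:twopoint}
We have $G(z)\le C_pe^{-c_p|z|}$ whenever $|X(z)|\ge4\alpha|z|$. Moreover, $\sum_z\kappa(z)\le1/2$ and $0\le\mu\le\lambda$.
\end{lemma}

\begin{proof}
Let $\tau(z)=\PP(0\to z)$ and $\eta=er+e^{-M}$. Split a path at its interior vertices of non-zero weight. These vertices and the interiors of the pieces occupy disjoint levels, so independence gives
\[
G\le\sum_{j\ge1}\eta^{j-1}\tau^{*j}.
\]
Put $\phi(z)=\exp(a(X(z)-3\alpha|z|))$. By (P1), if $a=a(p)>0$ is small then
\[
S:=\sum_z\tau(z)\phi(z)\le\sum_{T\ge1}(T+1)\bigl(e^{-a\alpha T}+C_pe^{(a-c_p)T}\bigr)<\infty .
\]
The function $\phi$ is multiplicative and we may assume $\eta S\le1/2$, so $\sum_zG(z)\phi(z)\le2S$. Together with symmetry, this proves the first claim.

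We always have $g\le G\wedge1$. If $|z|>2R$, then $g(z)\le\tau(z)+e^{-M}\le\zeta_R^2+e^{-M}\le3\zeta^2$. Hence
\[
\sum_z\kappa(z)\le C_pr+3e\rho^2\sum_{T\ge1}(4\alpha T+1)e^{-\lambda T}
\le C_pr+\frac{12e}{100}+\frac{3e\rho^2}{\lambda},
\]
which is at most $1/2$ for small $r$.

Splitting a path at its dots alone gives
\[
G(z)e^{-\lambda|z|}\le(er)^{-1}\sum_{j\ge1}\kappa^{*j}(z)\le(er)^{-1}.
\]
By Jensen's inequality, $\mu\le\lambda$. Finally, \eqref{eq:connect} and the Harris inequality give $\liminf_n\PP(0\to n\1)\ge\zeta^4$, and so $\mu\ge0$.
\end{proof}

Let $\cG$ be the event that every excursion from $\tg$, of reach $T$ say, satisfies the following.
\begin{enumerate}[label=(G\arabic*)]
\item If $T\ge k$, its weight is at most $\delta T$.
\item If $T\ge2k$ and one endpoint has $|t|\le T/2$, its weight is at most $-\delta T$.
\item If $T<2k$ and one endpoint has $|t|<k$, its weight is at most $0$.
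\end{enumerate}
This event is decreasing and depends only on the weights off $\tg$.

\begin{lemma}\label{lem:good}
$\PP(\cG)=1-o(1)$.
\end{lemma}

\begin{proof}
For (G1), fix $K\ge k$ and let $W_K$ be the largest weight of an excursion of reach at most $K$. Such excursions lie in $B=\{|t|\le K,\ 0\le h\le2K\}$. For $z\in B$, put
\[
f(z)=\EE\max_{u\in\tg,\,u\le z,\,u\ne z}e^{L^\circ(u,z)},
\]
computed with the weights $\omega\wedge0$, an empty maximum being $0$. Define $f'(z)$ likewise from the paths leading from $z$ to $\tg$. Both functions are at most $1$. They are at most $\zeta_R+e^{-M}\le3\zeta$ unless $z$ is within distance $R$ of $\tg$. Therefore
\[
\|f\|_2^2,\ \|f'\|_2^2\le C\zeta^2K^2+C_pK\le C\zeta^2K^2 .
\]
Split an excursion at its dots, the first being $z$ and the last $z'$. Young's convolution inequality gives
\[
\EE e^{W_K}\le1+er\,e^{2\lambda K}\sum_{j\ge0}\sum_{z,z'\in B}f(z)\kappa^{*j}(z'-z)f'(z')\le1+C\rho^2K^2e^{2\lambda K}.
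\]
Hence $\PP(W_K>\delta K/2)\le C\rho^2K^2e^{-\delta K/4}$. The sum of these bounds over $K=2^ik$, $i\ge0$, is $o(1)$, and (G1) follows.

In (G2), one endpoint has depth $T$ and the other has depth at most $T/2$. Their difference $z$ thus has $|z|\ge T/2$ and $|X(z)|\ge|z|/3$. By Lemma~\ref{lem:twopoint} and Markov's inequality, (G2) fails with probability at most
\[
\sum_{T\ge2k}C_pTe^{\delta T-c_pT}=o(1).
\]

Since $M>4k$, an excursion violating (G3) is open and contains a dot $z$. Apply \eqref{eq:cone} at the endpoint with $|t|<k$. Outside an event of probability $C_pke^{-c_pk}$, we get $|h(z)-k|\le8\alpha k+1$. Also $|t(z)|<2k$, and $z$ is either $R$-live or within distance $R$ of $\tg$. The expected number of such dots is at most $C\alpha k^2\rho^2+C_pkr=o(1)$.
\end{proof}

At a sharp corner, by contrast, threats appear on the much smaller scale $k'$.

\begin{lemma}\label{lem:sharp}
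With probability $1-o(1)$, some excursion from $\cp$ of reach at most $k'$ has positive weight.
\end{lemma}

\begin{proof}
Let $Y$ count the live dots in $B=\{|t|\le k'/8,\ k'/4\le h\le k'/2\}$. Then $\EE Y=\rho^2|B|\ge c\alpha^{-1/4}$. The events of being an $R$-live dot are independent for vertices more than $2R$ apart, so
\[
\EE Y^2\le\EE Y+(1+\alpha)^4(\EE Y)^2+C_pr^2|B|\le2\EE Y+(1+\alpha)^4(\EE Y)^2 .
\]
Hence $\PP(Y>0)=1-o(1)$.

By \eqref{eq:cone}, with probability $1-o(1)$ no open path of at most $2k'$ steps that starts or ends in $B$ changes its depth by $k'/4$ or more. The forward and backward open paths of a live dot in $B$ then have depth less than $k'$ at levels $k'$ and $-k'$. They have therefore met $\cp$ by these levels, and together they contain the required excursion.
\end{proof}

\subsubsection*{The weights along a geodesic corner path}
Let $\cE$ be the event that $\cp$ is a geodesic, and let $w_i$ be the weight of $\cp$ at level $i$. Write $J(T)$ for the number of dots, and $N(T)$ for the number of closed vertices, on $\cp$ at levels $|i|<T$. Define
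\[
\cA=\{MN(T)\le\delta T\text{ for all }1\le T\le n\}.
\]

\begin{lemma}\label{lem:apriori}
$\PP(\cA,\ J(n)\le5\lambda n\mid\cE)=1-o(1)$.
\end{lemma}

\begin{proof}
Assumption~\ref{ass} holds, since the weights are bounded and $\mu\le\lambda<1=\sup\Lambda'$. Let $\pi_+$ and $\pi_-$ be the tilted probabilities of the values $1$ and $-M$. Then $\pi_+-M\pi_-=\mu\in[0,\lambda]$. As $e^{\Lambda(\theta)}\ge p\ge1/2$, we have
\[
\pi_+\le2re^\theta,\qquad \pi_-\le2e^{-\theta M}.
\]
If $\theta\le1$, the first bound gives $\pi_+\le\lambda$. If $\theta>1$, the second gives $M\pi_-\le\lambda$. In both cases $M\pi_-\le\pi_+\le2\lambda$. Consequently the complement of
\[
H=\{J(n)\le5\lambda n,\ MN(n)\le5\lambda n\}
\]
has exponentially small probability under $\QQ_{\cp}$. By Proposition~\ref{prop:tilt}, $\PP(H\mid\cE)\to1$ as $n\to\infty$.

Every excursion from $\cp$ starts at a negative level and ends at a positive one. So $\cE$ is preserved when we exchange two weights on the same side of the corner, provided the larger one moves towards the corner.

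Let $S\subset[0,n/2)$ and $S'\subset[n/2,n)$ be sets of $m$ levels each. Exchanging their weights through a fixed bijection preserves $\PP$, and so
\[
\PP(\cE,H,\ S\text{ is closed})\le\PP(\cE,H,\ S'\text{ is closed}).
\]
On $H$, a fraction at most $15\lambda/M$ of the levels in $[n/2,n)$ are closed. Averaging over $S'$ therefore gives
\[
\PP(H,\ S\text{ is closed}\mid\cE)\le(15\lambda/M)^m .
\]
The same is true on the other side of the corner.

On $H$, the inequality defining $\cA$ holds for all $T>n/2$. Suppose it fails for some $T\le n/2$. Then, for some $m\ge1$, one side has $m$ closed vertices among its first $T<2Mm/\delta$ levels. Hence
\[
\PP(H\setminus\cA\mid\cE)\le2\sum_{m\ge1}\Bigl(\frac{2eM}{\delta}\Bigr)^m\Bigl(\frac{15\lambda}{M}\Bigr)^m=o(1).\qedhere
\]
\end{proof}

\subsubsection*{Comparing the two paths}
The conditioning might crowd many dots near the corner, and these would remove the threat found in Lemma~\ref{lem:sharp}. We deal with this by going out to the first scale on which the dots are sparse, and redistributing them there.

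\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Define $\tilde\omega$ by exchanging the weights of $\cp$ and $\tg$ on each level. It has the same law as $\omega$, and under it $\tg$ carries the weights $w_i$. From now on, $\tg$, its excursions and the event $\cG$ all refer to $\tilde\omega$. In particular, $\cG$ is a decreasing function of the $\omega$-weights off $\cp$.

For those $j\ge0$ with $K_j:=2^jk\le n$, put
\[
m_j=2K_j-1-N(K_j),\qquad a_j=64\delta(1+2^{-j/4}).
\]
So $m_j$ counts the open vertices of $\cp$ at levels $|i|<K_j$, and on $\cA$ we have $K_j\le m_j\le2K_j$. Let $j^*$ be the least $j$ with $J(K_j)\le a_jm_j$. It exists on the event of Lemma~\ref{lem:apriori}, because the largest $j$ qualifies.

Let $\cO_j$ be the event that no excursion from $\tg$ that starts at a level $\le-K_j$ and ends at a level $\ge K_j$ outweighs the corresponding piece of $\tg$. Such excursions run deeper than $\tg$, where $\tilde\omega=\omega$, and they are also excursions from $\cp$. Hence $\cE\subset\cO_j$. Put
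\[
\cH_j=\cO_j\cap\cA\cap\{a_{j-1}m_{j-1}<J(K_j)\le a_jm_j\},
\]
omitting the lower bound when $j=0$. Then $\cE\cap\cA\cap\{j^*=j\}\subset\cH_j$.

Let $\cF_j$ be the $\sigma$-field generated by the weights deeper than $\tg$, the positions of the closed vertices of $\cp$, the weights $w_i$ with $|i|\ge K_j$, and $J(K_j)$. Then $\cH_j\in\cF_j$. Given $\cF_j$, the dots at levels $|i|<K_j$ form a uniformly random subset of size $J(K_j)$ of the $m_j$ open vertices. Recall that the Chernoff bounds remain valid for sampling without replacement \cite{H}.

\medskip\noindent\emph{Step 1: $\PP(\cH_j)\le2P_n(\tg)$ for every $j$.}
Let
\[
\cU_j=\{J(K_i)\ge8\delta K_i\text{ for all }0\le i<j\}.
\]
We claim that $\tg$ is a geodesic on $\cH_j\cap\cU_j\cap\cG$. Take an excursion whose endpoints have absolute levels $S\le T$. On $\cA$, the corresponding piece of $\tg$ weighs at least its number of dots minus $\delta T$.
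\begin{itemize}
\item If $T\ge2k$ and $S\le T/2$, the excursion does not outweigh the piece, by (G2).
\item If $T<2k$ and $S<k$, we use (G3). The piece has no closed vertex, because $MN(2k)\le2\delta k<M$.
\item Otherwise $S\ge k$ and $T<2S$. The endpoints cannot lie on one straight segment, so their levels have opposite signs. If $S\ge K_j$, we use $\cO_j$. If not, then $K_i\le S<2K_i$ for some $i<j$, and $T<4K_i$. The piece then weighs at least $8\delta K_i-\delta T\ge\delta T$, and we use (G1).
\end{itemize}
This proves the claim.

On $\cH_j$, and for $i<j$, the conditional mean of $J(K_i)$ given $\cF_j$ is
\[
J(K_j)\,\frac{m_i}{m_j}\ge a_{j-1}\frac{m_{j-1}}{m_j}\,m_i\ge16\delta K_i .
\]
So on $\cH_j$ we have $\PP(\cU_j^c\mid\cF_j)\le\sum_ie^{-2\delta K_i}=o(1)$. Given $(w_i)$, the events $\cO_j$ and $\cG$ are both decreasing in the remaining weights, and $\cG$ is independent of $(w_i)$. The Harris inequality and Lemma~\ref{lem:good} give
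\[
P_n(\tg)\ge\PP(\cG)\,\PP(\cH_j\cap\cU_j)\ge\tfrac12\PP(\cH_j).
\]

\noindent\emph{Step 2: $\PP(\cE,\cA,j^*=j)\le\epsilon_j\PP(\cH_j)$, where $\sum_j\epsilon_j=o(1)$.}
Let $j\ge1$. The event $\{j^*=j\}$ requires $J(K_{j-1})>a_{j-1}m_{j-1}$. On $\cH_j$, the conditional mean of $J(K_{j-1})$ given $\cF_j$ is at most $a_jm_{j-1}$. Since $a_{j-1}/a_j\ge1+c2^{-j/4}$, the Chernoff bound allows us to take
\[
\epsilon_j=\exp(-c2^{j/2}\delta k).
\]
These have sum $o(1)$.

Let $j=0$. On $\cE$, either $\cp$ has a dot at a level $|i|<k'$, or the event of Lemma~\ref{lem:sharp} fails. On $\cH_0$, the first possibility has conditional probability at most $2k'a_0=o(1)$ given $\cF_0$. The second depends only on vertices off $\cp$ of depth at most $2k'<k-1$. It is therefore independent of $\cF_0$, and it has probability $o(1)$. So we may take $\epsilon_0=o(1)$.

\medskip
Combining Lemma~\ref{lem:apriori} with the two steps,
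\[
(1-o(1))P_n(\cp)\le\sum_j\epsilon_j\PP(\cH_j)\le o(1)\,P_n(\tg).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:cont}}
We first obtain a polynomial advantage under \eqref{eq:law}, and then break ties at a smaller polynomial cost. Fix $p$ so that $\alpha\le1/16$ is below an absolute constant specified later, and take $R$ as before. For a large integer $b$, put
\[
M=3n,\qquad r=\frac{b\log n}{\zeta^2n^2},\qquad m=\lceil1/\alpha\rceil,\qquad \sigma=\sigma_{n,m}.
\]
Constants $C'$ may depend on $p$ and $b$, and $n$ is large throughout.

\begin{lemma}\label{lem:stair}
$P_n(\sigma)\ge\frac12p^{2n+1}n^{-C\alpha b}$.
\end{lemma}

\begin{proof}
The staircase is a geodesic if all its vertices are open and no open excursion has a dot in its interior. Let $Y$ be the number of vertices interior to open excursions.

Along $\sigma$ we have $|X|\le2\alpha n$. By \eqref{eq:cone}, outside an event of probability $C_pne^{-c_pn}$, every vertex counted by $Y$ has $|X|\le6\alpha n$. Each of them is $R$-live or within distance $R$ of $\sigma$. Hence $\EE Y\le C\alpha\zeta^2n^2+C_pn$.

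Given the set of open vertices, each is a dot independently with probability $r/p$. By Jensen's inequality,
\[
P_n(\sigma)\ge p^{2n+1}\EE(1-r/p)^Y\ge p^{2n+1}(1-r/p)^{\EE Y},
\]
which gives the claim.
\end{proof}

Let $\cB$ be the event that no open excursion from $\cp$ of reach at most $n/2$ has more than $b$ dots in its interior.

\begin{lemma}\label{lem:chain}
$\PP(\cB)\le C'n^{-cb}$.
\end{lemma}

\begin{proof}
Cut the levels $[-n/16,n/16]$ into $4b$ equal intervals and keep every second one. Cut the depths $[n/8,n/4]$ into $\lceil8b/\alpha\rceil$ equal intervals. The products of these intervals are \emph{cells}, and the $2b$ cells sharing an interval of depths form a \emph{row}.

Put $R'=\lceil n^{1/4}\rceil$. By (P3), \eqref{eq:connect} and \eqref{eq:cone}, the following hold outside an event of probability $C'e^{-n^{1/5}}$.
\begin{itemize}
\item Every $R'$-live vertex in a cell is live.
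\item Live vertices in different cells of one row are joined by an open path.
\item The forward and backward open paths of a live vertex in a cell meet $\cp$ at levels in $[-n/2,n/2]$.
\end{itemize}
When they hold, a row with $R'$-live dots in more than $b$ cells yields an excursion that violates $\cB$. So on $\cB$ there is a set $U$, made of $b$ cells from each row, that contains no $R'$-live dot. We have $|U|\ge n^2/600$, and there are at most $C'$ choices for $U$.

Let $\xi_z$ indicate that $z$ is open and $R'$-live. These variables are independent within each of the $\chi=(2R'+1)^2$ residue classes modulo $2R'+1$. Since $\chi r/p\le1$, H\"older's inequality bounds the probability that $U$ has no $R'$-live dot by
\[
\prod_{z\in U}\bigl(\EE(1-r/p)^{\chi\xi_z}\bigr)^{1/\chi}\le\bigl(1-\chi r\zeta^2/2\bigr)^{|U|/\chi}\le n^{-b/1200}.\qedhere
\]
\end{proof}

We must also allow for closed vertices on $\cp$. For $x\in\cp$, let $E_x$ be the event that every path in $\Gamma_n$ avoiding $x$ has a closed vertex off $\cp$.

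\begin{lemma}\label{lem:pivotal}
$\PP(E_x)\le C_pe^{-c_p(n-|t(x)|)}$.
\end{lemma}

\begin{proof}
By symmetry we may take $x=(0,l)$, with $l\le n$ large. By (P4), (P2) and (P1), outside an event of probability $C_pe^{-c_pl}$ there is an open path of $2n$ steps with the following properties. It starts at $(-j,j)$ for some $j\in[l/8,l/4]$. It ends at a vertex with $X<0$. After $l$ steps, $X$ has changed by less than $2\alpha l$.

The last property shows that the path has positive first coordinate after $l$ steps, so it leaves the vertical axis below $x$. The second shows that it later reaches height $n$ with first coordinate less than $n$. It therefore contains an open excursion that bypasses $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Suppose $\cp$ is a geodesic, and let $V=\{x_1,\dots,x_l\}$ be its closed vertices, in order. Since $M>2n+1$, every path in $\Gamma_n$ has at least $l$ closed vertices.

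Let $F(z)$ be the least number of closed vertices on a directed path from $0$ to $z$. Let $Z_i$ be the set of closed $z\in[0,n]^2$ with $F(z)=i$. Along any path, $F$ increases by at most one per step, and only at closed vertices. So every path in $\Gamma_n$ meets each of the disjoint sets $Z_1,\dots,Z_l$. Moreover $Z_i\cap\cp=\{x_i\}$, because $\cp$ minimises the number of closed vertices.

Thus the events $E_x$, $x\in V$, occur disjointly. Call this event $E_V$. It depends only on the weights off $\cp$, and the BK inequality \cite{BK} gives $\PP(E_V)\le\prod_{x\in V}\PP(E_x)$. By Lemma~\ref{lem:pivotal},
\[
\sum_{V\subset\cp}\PP(E_V)^{1/2}\le\prod_{x\in\cp}\bigl(1+\PP(E_x)^{1/2}\bigr)\le C_p .
\]

A given $V$ is the set of closed vertices of $\cp$ with probability at most $p^{2n+1}$. If $V$ has a vertex with $|t|<n/2$, then $\PP(E_V)\le C_pe^{-c_pn}$. If it has none, then $\cp$ can be a geodesic only if $\cB$ occurs or $\cp$ carries more than $b$ dots. Given $V$, the latter has probability at most $(3nr/p)^b\le n^{-b/2}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:chain} now give
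\[
P_n(\cp)\le p^{2n+1}\sum_V\PP(E_V)^{1/2}\bigl(C_pe^{-c_pn}+n^{-b/2}+\PP(\cB)^{1/2}\bigr)\le C'p^{2n+1}n^{-cb}.
\]
The constants in the exponents here and in Lemma~\ref{lem:stair} are absolute. We can therefore fix $\alpha$, and with it $m$, so that
\begin{equation}\label{eq:polygain}
P_n(\sigma)\ge n^{cb}P_n(\cp)/C'
\end{equation}
for an absolute $c>0$.

To break ties, take independent $\iota_x\sim\mathrm{Ber}(n^{-2})$ and $U_x\sim\mathrm{Unif}[0,1]$, and put
\[
\omega_x'=\omega_x+\frac{\iota_x}{10n}+\frac{U_x}{100n^2}.
\]
The added terms sum to less than $1$ along any path, so a geodesic for $\omega'$ is a geodesic for $\omega$. In particular, the probability of $\cp$ does not increase.

Conversely, suppose $\sigma$ is a geodesic for $\omega$, and $\iota$ equals $1$ on $D(\sigma)$ and $0$ elsewhere in the box. Every other path misses a corner of $\sigma$, so $\sigma$ is the geodesic for $\omega'$. This condition on $\iota$ has probability at least $cn^{-4m}$.

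Passing to $\omega'$ thus costs a factor of at most $Cn^{4m}$ in \eqref{eq:polygain}. Take $b$ large, and map the law of $\omega'$ into $[0,1]$ by an increasing affine map.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
As in \cite[Section 5]{MN}, we count configurations with few non-zero weights. A configuration with $i$ negative and $j$ positive weights in the box has probability $\epsilon^{2i+3j}(1+O(\epsilon^2))$, and this probability depends only on $(i,j)$. So only the types $(0,0)$, $(1,0)$, $(0,1)$, $(2,0)$ and $(1,1)$ matter. For the first three, the number of configurations in which $\gamma$ is a geodesic clearly does not depend on $\gamma$.

Consider type $(2,0)$. If neither negative vertex is interior to $\gamma$, then $\gamma$ is a geodesic. If one is interior to $\gamma$ and the other also lies on $\gamma$, it is not. In the remaining case, $\gamma$ is a geodesic exactly when every path meets the pair.

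For $d\ge3$ this last condition never holds, since there are three paths with disjoint interiors. For $d=2$ the pair must have one vertex on each corner path. Considering paths that stay off the sides of the box between $\1$ and $(n-1)\1$, we see that it must be $\{e_1,e_2\}$ or $\{n\1-e_1,n\1-e_2\}$. Every path meets each of these pairs exactly once. So the count again does not depend on $\gamma$.

Finally, let $x$ be negative and $z$ positive. If $x$ is interior to $\gamma$, then $\gamma$ is not a geodesic. If $x$ is not interior to $\gamma$ and $z\in\gamma$, it is one. If $x$ is an endpoint and $z\notin\gamma$, it is not. The number of pairs in each of these cases is the same for all $\gamma$.

When $x,z\notin\gamma$, the path $\gamma$ is a geodesic exactly when every path through $z$ visits $x$. Suppose $x\le z$. If $z$ had two non-zero coordinates, two paths from $0$ to $z$ would have disjoint interiors. So the condition says that $z$ lies on a coordinate axis, with $x$ strictly between $0$ and $z$. There are $\binom{n-s(\gamma)}2$ such pairs on the axis along which $\gamma$ starts, and $\binom n2$ on each other axis. The case $x\ge z$ is symmetric. Since $s(\cp)=s'(\cp)=n$, the formula follows.

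In the plane, the coefficient of $\epsilon^5$ vanishes only if $s(\gamma),s'(\gamma)\ge n-1$. This leaves the two corner paths and the two paths that differ from them in one vertex. \qed

\section{Proof of Theorem~\ref{thm:corners}}\label{sec:corners}
We follow the plan of \cite{ABGS,MN}, which is to plant the corner path for the lower bound and to tilt and flip corners for the upper bound. The gain comes from the estimates in Appendix~\ref{app}. Constants now depend on $d$ and on the weight distribution.

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
We begin with \eqref{eq:upper}. We have
\[
\frac{d\PP}{d\QQ_\gamma}=\exp\bigl(-dnI(\mu)+\Lambda(\theta)+\theta(\mu dn-L(\gamma))\bigr),
\]
and $L(\gamma)=L_n$ when $\gamma$ is a geodesic. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:upper} is at most
\[
Ce^{-dnI(\mu)}\,\QQ_\gamma(H)^{1/2}\bigl(\EE_{\QQ_\gamma}e^{2\theta(\mu dn-L_n)}\bigr)^{1/2}.
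\]
Tilting increases the weights stochastically, so the last expectation is at most its value under $\PP$. Lemma~\ref{lem:laplace} completes the proof of \eqref{eq:upper}.

For \eqref{eq:lower}, note that the tilted law is non-constant with mean $\mu$. Hence $\PP(\omega_0\le\mu)>0$, and $\PP(\omega_0\ge\mu+\eta)>0$ for some $\eta>0$. Let $k=\lceil\sqrt n\log^2n\rceil$, and consider three independent events.
\begin{enumerate}[label=(\roman*)]
\item The vertices of $\cp$ within $k$ steps of a corner have weight at least $\mu+\eta$.
\item Over the other vertices of $\cp$, taken in order, all partial sums of $\omega_x-\mu$ lie in $[-C\sqrt n,C\sqrt n]$.
\item The vertices off $\cp$ within distance $\log^4n$ of a corner have weight at most $\mu$. Moreover, every excursion with $m\ge\log^4n-1$ interior vertices has weight at most $\mu m+C\sqrt m\log^{3/2}n$.
\end{enumerate}
Event (i) has probability at least $e^{-Ck}$. By Kolmogorov's inequality, (ii) has tilted probability at least $1/2$ when $C$ is large. Its probability is therefore at least $\exp(-dnI(\mu)-C\sqrt n)$.

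The second part of (iii) has probability tending to $1$. This follows from Lemma~\ref{lem:conc} with $t=(m\log n)^{-1/2}$ and a union bound over the $O(n^2)$ choices of the initial vertex and the last interior vertex. Both parts are decreasing, so by the Harris inequality (iii) has probability at least $\exp(-C\log^{4d}n)$.

On the intersection of the three events, consider an excursion with $m$ interior vertices. The corresponding piece of $\cp$ has a corner in its interior. It therefore weighs at least $(\mu+\eta)m$ if $m\le k$, and at least $\mu m+\eta k-C\sqrt n$ otherwise. If $m<\log^4n-1$, the excursion stays within distance $\log^4n$ of that corner and weighs at most $\mu m$. For larger $m$, the bound in (iii) is again below the weight of the piece. So $\cp$ is a geodesic, which proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corners}]
Exchanging the two steps at a corner $x$ of $\gamma$ replaces $x$ by a vertex $\hat x\notin\gamma$. Distinct corners give distinct vertices $\hat x$. If $\gamma$ is a geodesic, then
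\[
H=\{\omega_x\ge\omega_{\hat x}\text{ for all }x\in D(\gamma)\}
\]
occurs. The tilted and untilted laws are equivalent and non-constant, so $\QQ_\gamma(H)=q^{|D(\gamma)|}$ for a constant $q<1$. Dividing \eqref{eq:upper} by \eqref{eq:lower} gives the first claim.

For the second, a path at least as likely as $\cp$ has at most $l=\lceil Cn^\beta\log^2n\rceil$ corners. There are at most $(d^2n)^{l+1}$ such paths.
\end{proof}

\appendix
\section{Lower-tail moderate deviations}\label{app}
We work under Assumption~\ref{ass}. Let $\ell(x)$ be the last passage time from $0$ to $x\in\ZZ^d_{\ge0}$, with the weight at $0$ left out. The first lemma is standard in form. It combines the martingale method, as in Kesten \cite{K}, with a skeleton argument in the style of Alexander \cite{A}.

\begin{lemma}\label{lem:conc}
If $|x|=m$ is large and $|t|\le c/\log m$, then
\[
\log\EE e^{t(\ell(x)-\EE\ell(x))}\le Ct^2m\log^2m .
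\]
Moreover, $\EE\ell(x)\le\mu m$ and $\EE\ell(m\1)\ge\mu dm-C\sqrt m\log^{3/2}m$.
\end{lemma}

\begin{proof}
Reveal the weights on the sets $\{z\in\ZZ^d_{\ge0}:|z|=i\}$, $1\le i\le m$, in turn, and let $Y_i$ be the largest absolute weight on the $i$th set. The $i$th martingale difference is at most $Y_i+\EE Y_i$ in absolute value, and $Y_i$ is independent of the earlier sets.

We have $\EE e^{cY_i}\le C(m+1)^d$, so Jensen's inequality gives $\EE e^{cY_i/\log m}\le C$. After decreasing $c$, each difference thus has conditional moment generating function at most $\exp(Ct^2\log^2m)$. This proves the first claim.

The $d$ cyclic shifts of $x$ sum to $m\1$. By superadditivity,
\begin{equation}\label{eq:cyclic}
d\,\EE\ell(x)\le\EE\ell(m\1)\le\mu dm .
\end{equation}
Cutting a path to $jm\1$ into $dj$ pieces of $m$ steps gives
\[
\EE e^{t\ell(jm\1)}\le\Bigl(\sum_{|y|=m}\EE e^{t\ell(y)}\Bigr)^{dj}.
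\]
Take $t=(m\log m)^{-1/2}$, apply Jensen's inequality on the left and the first claim on the right, and let $j\to\infty$. We obtain
\[
\mu m\le\max_{|y|=m}\EE\ell(y)+C\sqrt m\log^{3/2}m .
\]
The first inequality in \eqref{eq:cyclic} now gives the last claim.
\end{proof}

The next proof uses disjoint tubes, as in \cite{CZ} and \cite[Appendix A]{MN}. Here the width of the tubes grows with $n$, and we average over them.

\begin{lemma}\label{lem:laplace}
For each $u\ge0$ and all large $n$,
\[
\log\EE e^{u(\mu dn-L_n)}\le Cn^\beta\log^2n .
\]
\end{lemma}

\begin{proof}
Put
\[
a=\lceil n^\beta\rceil,\qquad m=\lceil n^{2-2\beta}\rceil,\qquad J=\lfloor(n-a)/m\rfloor .
\]
Let $V$ be the set of $v\in[0,a]^{d-1}\times\{0\}$ whose coordinates are multiples of $2m+1$. By the choice of $\beta$,
\[
|V|\ge c(a/m)^{d-1}\ge cn^{1-\beta}.
\]

For $v\in V$ and $0\le i<J$, let $\ell_{v,i}$ be the passage time from $v+im\1$ to $v+(i+1)m\1$, without the initial weight. A vertex $z$ used by $\ell_{v,i}$ satisfies $|z_j-z_d-v_j|\le m$ for all $j$. So different $v$ use disjoint sets of vertices, and the $\ell_{v,i}$ are independent copies of $\ell(m\1)$.

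Join $0$ to $v$, and $v+Jm\1$ to $n\1$, by fixed directed paths. Let $T_v$ be the sum of the $O(a)$ weights that they add. Averaging over $v$ gives $L_n\ge\bar S+\bar T$, where
\[
\bar S=\frac1{|V|}\sum_{v,i}\ell_{v,i},\qquad \bar T=\frac1{|V|}\sum_vT_v .
\]
By convexity, $\EE e^{-2u\bar T}\le e^{Ca}$. By Lemma~\ref{lem:conc} with $t=-2u/|V|$,
\[
\log\EE e^{-2u\bar S}\le-2uJ\bigl(\mu dm-C\sqrt m\log^{3/2}m\bigr)+\frac{CJm\log^2m}{|V|}.
\]
Since $n-Jm=O(a)$, the Cauchy--Schwarz inequality yields
\[
\log\EE e^{u(\mu dn-L_n)}\le C\Bigl(a+\frac n{\sqrt m}\log^{3/2}n+\frac n{|V|}\log^2n\Bigr)\le Cn^\beta\log^2n .\qedhere
\]
\end{proof}

\end{document}
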